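# Differential Galois group schemes over a discrete valuation ring, without properness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duong, Hai and dos Santos proved that the full and restricted differential Galois groups of an inflated 𝒟-module coincide when the ambient scheme is projective. We determine both groups on an arbitrary smooth scheme, in any characteristic, for a larger class of 𝒟-modules. They are described by a pair $H\subset G$ of algebraic groups over the residue field. Over an algebraically closed field of characteristic zero, every pair occurs. We then prove the coincidence theorem, and the later freeness theorem of Hai and dos Santos, for irregular singular connections under a sharp condition on exponential factors.

## 1. Introduction

Let $k$ be a field, $R=k[[t]]$, $K=k((t))$ and $R_n=R/(t^n)$. Non-complete rings are treated in Remark 3.1. Let $X$ be a smooth separated $R$-scheme of finite type with geometrically connected fibres and a section $\xi$.

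A *𝒟-module* is an $\mathcal O_X$-coherent module over the ring of all $R$-linear differential operators. Fix a 𝒟-module $M$ that is a vector bundle, and put $V=\xi^*M$. Following [DHS, §7], we have three groups:

- the full Galois group $\mathcal G'=\mathrm{Gal}'(M)$, the Tannakian dual of the category $\langle M\rangle_\otimes$ generated by $M$;
- the restricted Galois group $\mathcal G=\mathrm{Gal}(M)$, the schematic image of $\mathcal G'$ in $\mathrm{GL}(V)$;
- the Galois group $H=\mathrm{Gal}(M_k)\subset\mathrm{GL}(V_k)$ of the special fibre.

The module $M$ is *inflated* if $X$ is a base change of a smooth morphism $\mathbf X\to\mathbf S$ of smooth connected $k$-varieties and $M=\mathrm{Inf}\,\mathbf M$ is the pull-back of a $\mathcal D(\mathbf X/k)$-module. In §2 we define two weaker notions:
$$\text{inflated}\ \Rightarrow\ \text{isomonodromic}\ \Rightarrow\ \text{formally isomonodromic}.$$
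Each provides an identification $V=V_k\otimes_kR$.

### Previous results

1. If $k$ is algebraically closed, $X$ is **projective** and $M$ is inflated, then $\mathcal G'=\mathcal G$ [DHS, Theorem 8.2]. This fails on the affine line [DHS, Example 8.3].
2. In characteristic zero, $\mathcal G'$ is the Néron blowup of some formal subgroup of some model of finite type [HS, Corollary 3.3]. If $M$ is trivial modulo every $t^n$, it is the automatic blowup of the identity in $\mathcal G$ [DHS, Corollary 2.24].
3. If $X$ is **proper**, then $R[\mathcal G']$ is a free $R$-module. If also $\operatorname{char}k=0$ and $\mathcal G_K$ is unipotent, then $\mathcal G'$ is of finite type [HS, §6].

To my knowledge these are the best results available. The proof of (1) uses the homotopy exact sequence. That sequence has a regular singular version [Ba], but fails for irregular connections [Yi]. We do not use it.

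### New results

**Theorem A.** *Let $M$ be formally isomonodromic, with $X$ and $k$ arbitrary.*

1. *We have $H_R\subset\mathcal G$, and $\mathcal G'$ is the Néron blowup $\mathcal N^\infty_{H_R}(\mathcal G)$. That is,*
$$R[\mathcal G']=\{f\in K[\mathcal G]: f|_{H_K}\in R[H]\}.$$
*In particular $\mathcal G'\otimes R_n=H\otimes_kR_n$ for all $n$.*
2. *The module $R[\mathcal G']$ is free if and only if $\mathcal G'=\mathcal G=H_R$. The group $\mathcal G'$ is of finite type if and only if $H_K$ is open in $\mathcal G_K$.*
3. *If $M$ is isomonodromic, then $\mathcal G=G_R$ for a $k$-group $G$ with $H\subset G\subset\mathrm{GL}(V_k)$. In this case $\mathcal G'=\mathcal G$ if and only if $H=G$.*

For proper $X$, part 2 and the freeness theorem of [HS] recover [DHS, Theorem 8.2]. Part 1 gives the base change formula $\mathrm{Gal}'(M)_k=\mathrm{Gal}(M_k)$, which is false for general $M$ [DHS, Remark 7.10].

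**Theorem B.** *Let $k$ be algebraically closed of characteristic zero. Every pair $H\subset G$ of linear algebraic $k$-groups arises in Theorem A(3) from an isomonodromic module on an open subscheme of $\mathbb A^1_R$.*

Over such a field, Theorems A and B therefore classify the full Galois groups of isomonodromic modules.

For the next result let $\operatorname{char}k=0$. Suppose $X$ is open in an integral projective $R$-scheme $\overline X$, with $X_k$ dense in $\overline X_k$. A *boundary point* is a codimension one point $\eta$ of $\overline X_k$ outside $X_k$. Assume that, near each boundary point, $\overline X$ is smooth over $R$ and $\overline X\setminus X$ is a divisor $D=\{z=0\}$ smooth over $R$.

Complete $K(X)$ along $D$. By the Levelt–Turrittin theorem (see [An, §§2–3]), over a finite extension $E((z^{1/e}))$ of this completion we have
$$M\simeq\bigoplus_i\mathcal E^{a_i}\otimes\mathcal R_i,\qquad \mathcal E^a=(\mathcal O,d+da),\qquad \mathcal R_i\text{ regular}.$$
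The polar parts of the $a_i$ are the *exponential factors*. Let $\Lambda_\eta$ be the additive group they generate.

We call $M$ **non-confluent** if, for every boundary point $\eta$, the leading coefficient of every nonzero element of $\Lambda_\eta$ is a unit in the integral closure of $\mathcal O_{D,\eta}$ in $E$. The condition is empty when $M_K$ is regular singular. Nothing is required at points of codimension at least two in $\overline X_k$.

**Theorem C.** *Let $\operatorname{char}k=0$ and let $M$ be non-confluent. Then $R[\mathcal G']$ is a free $R$-module. If $M$ is also formally isomonodromic, then $\mathcal G'=\mathcal G=H_R$.*

The first assertion needs no isomonodromy. Proposition 4.4 shows that the condition on $\Lambda_\eta$ is sharp already on the affine line.

For inflated modules over $\mathbb C$ we also obtain a necessary and sufficient cohomological condition.

**Theorem D.** *Let $k=\mathbb C$, let $X$ be arbitrary and let $M=\mathrm{Inf}\,\mathbf M$. Then $\mathcal G'=\mathcal G$ if and only if $H^1_{\rm dR}(X/R,\mathrm{Inf}\,\mathbf N)$ is torsion-free for every $\mathbf N\in\langle\mathbf M\rangle_\otimes$. Moreover, the unipotent radicals always satisfy $R_u(H)\subset R_u(G)$.*

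Finally, we extend the finiteness result of [HS] beyond unipotent groups, for instance to all semisimple groups.

**Theorem E.** *Let $\operatorname{char}k=0$, and suppose that $X$ is proper or $M$ is non-confluent. If the abelianization of $\mathcal G_K^\circ$ is unipotent or one-dimensional, then $\mathcal G'$ is of finite type.*

The conclusion can fail for $\mathcal G_K=\mathbb G_a\times\mathbb G_m$, even with $X$ proper [HS, §5].

## 2. Preliminaries

A *tensor construction* $T(V)$ is a finite direct sum of modules $V^{\otimes a}\otimes V^{\vee\otimes b}$. We use the following known facts.

**(T)** [DHS, §§4, 7]. The functor $\xi^*$ is an equivalence $\langle M\rangle_\otimes\simeq\mathrm{Rep}_R(\mathcal G')$, and $R[\mathcal G]\subset R[\mathcal G']\subset K[\mathcal G]$. Over a field, 𝒟-modules are locally free.

**(Ch)** (Chevalley). Over a field, every closed subgroup scheme of $\mathrm{GL}(W)$ is the stabilizer of a subspace of some $T(W)$. It is therefore also the stabilizer of a line in some $\bigwedge^mT(W)$.

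**(P)** (Patching: [HH, §6], [HHK, §§2–3]). Consider a normal projective $R$-curve with function field $F$. Choose a nonempty finite set of closed points $P$, containing all points where components of the special fibre meet. Let $U$ run over the components of its complement in the special fibre. Let $\wp$ run over the branches of the special fibre at the points $P$. Write $F_P,F_U,F_\wp$ for the fraction fields of the associated complete rings. Then:

- $F$ is the inverse limit of the system of inclusions $F_P\to F_\wp\leftarrow F_U$;
- given $Y_\wp\in\mathrm{GL}_r(F_\wp)$, there are $g_U\in\mathrm{GL}_r(F_U)$ and $g_P\in\mathrm{GL}_r(F_P)$ with $g_P=g_UY_\wp$ for each branch $\wp$ at $P$ along $U$.

By Plücker coordinates, compatible subspaces of the $F_U^r$ and $F_P^r$ are defined over $F$.

**Lemma 2.1.** *For any homomorphism from $R$ to a field $F$, the group $\mathrm{Gal}(M_F)$ is the schematic image of $\mathcal G'_F\to\mathrm{GL}(V_F)$. In particular, $H$ is the image of $\mathcal G'_k$, and $\mathrm{Gal}(M_F)=\mathcal G_F$ if $R\to F$ is injective.*

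*Proof.* This is standard. The sheaf $T(M)\otimes_RF$ is the union of the objects $T(M)\otimes_RF_\alpha$ of $\langle M\rangle_\otimes$, where $F_\alpha$ runs over the finitely generated $R$-submodules of $F$. By (T), its quasi-coherent 𝒟-submodules correspond to the subcomodules of $T(V)\otimes_RF$. The $F$-stable ones are exactly the 𝒟-submodules of $T(M_F)$ on $X_F$. So the two groups have the same invariant subspaces in every $T(V_F)$, and (Ch) applies. ∎

**Definition 2.2.** The module $M$ is *formally isomonodromic* if, for some open $U\subset X$ containing $\xi$, there are compatible isomorphisms of pointed $R_n$-schemes with 𝒟-modules
$$(U,\xi,M|_U)\otimes_RR_n\simeq(U_k,\xi_k,M_k|_{U_k})\otimes_kR_n,$$
equal to the identity for $n=1$. We fix such isomorphisms. They identify $V$ with $V_k\otimes_kR$.

Now let $U=\operatorname{Spec}A$ have étale coordinates $x_1,\dots,x_d$ generating the ideal of $\xi$. By étaleness, the Taylor map $\tau:R\to R[[u]]$, $f(t)\mapsto f(t+u)$, extends uniquely to a homomorphism
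$$\tau=\sum_iu^i\partial_t^{[i]}:A\to A[[u]]$$
that fixes the $x_j$ and is the identity modulo $u$.

**Definition 2.3.** The module $M$ is *isomonodromic* if, for some such $U$, there are additive operators $\partial_t^{[i]}$ on $M(U)$ that commute with the divided derivatives in the $x_j$ and satisfy
$$\partial_t^{[0]}=1,\qquad \partial_t^{[i]}(am)=\sum_j\partial_t^{[j]}(a)\,\partial_t^{[i-j]}(m),\qquad \partial_t^{[i]}\partial_t^{[j]}=\tbinom{i+j}{i}\partial_t^{[i+j]}.$$

In characteristic zero, this says that the connection extends integrably to the direction $\partial_t$.

Inflated modules are isomonodromic. Indeed, the two maps $\operatorname{Spec}A[u]/(u^n)\to\mathbf X$ given by $\tau$ and by the inclusion agree modulo $u$. The stratification of $\mathbf M$ identifies the two pull-backs. This defines the operators, and the cocycle condition gives the required identities.

**Lemma 2.4.** *Let $M$ be isomonodromic.*

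1. *$M$ is formally isomonodromic.*
2. *The base change $M^\tau$ of $M$ along $\tau:R\to K[[u]]$ is formally isomonodromic over $K[[u]]$, with special fibre $M_K$. The resulting identification $V\otimes_\tau K[[u]]=V_K\otimes_KK[[u]]$ is the identity on $V_k$.*

*Proof.* The maps $\sum u^i\partial_t^{[i]}$ on $A$ and $M(U)$ define an isomorphism
$$(U,\xi,M)\otimes_{R,\tau}R[u]/(u^n)\simeq(U,\xi,M)\otimes_RR[u]/(u^n).$$
They are bijective because they are the identity modulo $u$ and both sides are flat. Setting $t=0$ in the base $R[u]/(u^n)$ gives (1), with $u$ in the role of $t$.

The resulting isomorphism $V\to V_k[[u]]$ carries $\partial_t^{[i]}$ to $\partial_u^{[i]}$, by the last identity in Definition 2.3. Hence $V_k\subset V$ is killed by $\partial_t^{[i]}$ for $i>0$. Inverting $t$ instead of setting it to zero now gives (2). ∎

## 3. Proof of Theorem A

**Part 1.** By (Ch), $H$ is the stabilizer of a subspace $W\subset T(V_k)$. This subspace is the fibre of a 𝒟-submodule $L\subset T(M_k)$. Definition 2.2 makes $L|_{U_k}\otimes_kR_n$ a 𝒟-submodule of $T(M)|_U\otimes R_n$.

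Let $L_n\subset T(M)\otimes R_n$ be the subsheaf of sections whose restriction to $U$ lies in this submodule. It is quasi-coherent, hence coherent, and it is 𝒟-stable. So it belongs to $\langle M\rangle_\otimes$, and its fibre at $\xi$ is $W\otimes R_n$. By (T), the group $\mathcal G'_{R_n}$ stabilizes $W\otimes R_n$, and therefore maps to $H_{R_n}$. We obtain
$$\phi_n:R_n[H]\to R_n[\mathcal G'].$$

The map $\phi_1$ is injective by Lemma 2.1. Both sides of $\phi_n$ are flat over $R_n$, so $\phi_n$ is injective on $t$-adic graded pieces, and hence injective. Thus, for $f\in R[\mathrm{GL}(V)]$,
$$f|_{\mathcal G'}\in t^nR[\mathcal G']\iff f|_{H_R}\in t^nR[H].\tag{1}$$

If $f$ vanishes on $\mathcal G$, then (1) gives $f|_{H_R}\in\bigcap_nt^nR[H]=0$. Hence $H_R\subset\mathcal G$. Every element of $K[\mathcal G]$ has the form $t^{-n}f|_{\mathcal G}$, so (1) is the stated formula.

Let $J\subset K[\mathcal G]$ be the ideal of $H_K$. The formula says that
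$$R[\mathcal G']=R[\mathcal G]+J,\qquad R[\mathcal G']/J=R[H].$$
The first equality is the definition of $\mathcal N^\infty_{H_R}(\mathcal G)$. Since $J=tJ$, the second gives $R_n[\mathcal G']=R_n[H]$.

**Part 2.** As an $R$-module, $R[\mathcal G']\simeq R[H]\oplus J$, and $J$ is a $K$-vector space. So it is free exactly when $J=0$, that is, when $\mathcal G'=\mathcal G=H_R$.

Suppose $\mathcal G'$ is of finite type, with augmentation ideal $\mathfrak a$. Then $J/\mathfrak aJ$ is a finitely generated, $t$-divisible $R$-module, hence zero. By Nakayama's lemma, $J$ vanishes near the identity of $\mathcal G_K$, so $H_K$ is open. Conversely, if $H_K$ is open, then $R[\mathcal G']=R[H]\times\mathcal O(\mathcal G_K\setminus H_K)$, which is of finite type over $R$.

**Part 3.** For the generic fibre in characteristic zero, compare [CS]. Let $I\subset K\otimes_kk[\mathrm{GL}(V_k)]$ be the ideal of $\mathcal G_K$. By Lemma 2.1 and flatness, $\mathrm{Gal}(M^\tau)=\mathcal G_K\otimes_{K,\tau}K[[u]]$. Its ideal is generated by $\tau(I)$.

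The special fibre of $M^\tau$ has Galois group $\mathcal G_K$. By Lemma 2.4 we may apply part 1 to $M^\tau$, and we get $\tau(I)\subset I\otimes_KK[[u]]$. So $I$ is stable under all $\partial_t^{[i]}$.

Fix a $k$-basis of $k[\mathrm{GL}(V_k)]$. The space $I$ is spanned by its nonzero elements of minimal support, each normalized to have one coefficient equal to $1$. Applying $\partial_t^{[i]}$ with $i>0$ to such an element shrinks its support, so gives zero. Its coefficients therefore lie in $k$. Hence $\mathcal G_K=G_K$ for a $k$-group $G$, and $\mathcal G=G_R$ by flatness.

If $\mathcal G'=\mathcal G$, reduction modulo $t$ gives $H=G$. The converse follows from part 1. ∎

**Remark 3.1.** Let $M$ be defined over a discrete valuation ring $R_0\supset k$ with completion $R$ and fraction field $K_0$, as in [DHS]. Suppose $M_R$ is formally isomonodromic. Lemma 2.1 holds over $R_0$ and gives $\mathrm{Gal}(M)_R=\mathrm{Gal}(M_R)$. The proof of (1) uses only reductions modulo $t^n$, so
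$$R_0[\mathrm{Gal}'(M)]=K_0[\mathrm{Gal}(M)]\cap R[\mathrm{Gal}'(M_R)].$$
The map $R_0[\mathrm{Gal}'(M)]\otimes R\to R[\mathrm{Gal}'(M_R)]$ is therefore injective modulo $t$. It is bijective after inverting $t$, hence bijective. So Theorem A also describes the groups in the setting of [DHS].

## 4. Proof of Theorem C

In this section $\operatorname{char}k=0$. We begin with a form of the prudence criterion of Hai and dos Santos [HS, §6].

**Lemma 4.1.** *Suppose the following holds for every $N=\bigwedge^mT(M)$: if $\ell\subset\xi^*N$ is a rank one direct summand and every $\ell\otimes R_n$ is $\mathcal G'$-stable, then $\ell_K$ is $\mathcal G_K$-stable. Then $R[\mathcal G']$ is free.*

*Proof.* The module $A=R[\mathcal G']$ is torsion-free of countable rank over a complete discrete valuation ring. By Kaplansky [Ka, Theorem 12], it is the direct sum of a free module and a $K$-vector space $I$. Thus
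$$I=\bigcap_nt^nA,\qquad I\otimes A+A\otimes I=\bigcap_nt^n(A\otimes A).$$
So $I$ is a Hopf ideal. It defines a flat closed subgroup $\mathcal H\subset\mathcal G'$ with $\mathcal H_{R_n}=\mathcal G'_{R_n}$ for all $n$.

By (Ch), $\mathcal H_K$ is the stabilizer of a line in some $\xi^*N\otimes K$. The intersection $\ell$ of this line with $\xi^*N$ is $\mathcal H$-stable, hence $\mathcal G'$-stable modulo every $t^n$. The hypothesis gives $\mathcal H_K=\mathcal G_K$, so $I=0$. ∎

### 4.1. The local problem

Put $B=R[[z]][1/z]$ and $\theta=z\,d/dz$. The ring $B$ is a principal ideal domain, and its $t$-adic completion is $\widehat B=k((z))[[t]]$. The next proof runs the classical formal reduction algorithm over $R$; compare [BV] and [An].

**Lemma 4.2.** *Let $k$ be algebraically closed. Let $(N,\nabla)$ be a finite free differential module over $(B,\theta)$. Suppose that every nonzero difference of exponential factors of $N\otimes K((z))$ has a unit as leading coefficient. Then every $\nabla$-stable rank one direct summand $\widehat L\subset N\otimes\widehat B$ is generated by an element of $N$.*

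*Proof.* **Reduction.** We may adjoin roots of $t$ and $z$. Indeed, this replaces $B$ by a finite free $B$-algebra $B'$, with basis $(b_j)$. If $\sum v_j\otimes b_j\in N\otimes B'$ generates $\widehat L\otimes B'$, then every $v_j$ lies in $\widehat L$. One of them generates $\widehat L$, because $\widehat B$ is local.

So assume that the Levelt–Turrittin decomposition exists over $K((z))$. We argue by induction on the largest pole order $s\ge0$ of the exponential factors.

**An integral lattice.** The decomposition gives a $K[[z]]$-lattice $Q_K$ stable under $z^s\nabla$. If $s\ge1$, the eigenvalues of $z^s\nabla$ on $Q_K/zQ_K$ are the numbers $-sc_i$, where $c_i$ is the coefficient of $z^{-s}$ in $a_i$.

Put $Q=N\cap Q_K$, and let $Q_0$ be the $R[[z]]$-span of a basis of $N$. Since $B\cap K[[z]]=R[[z]]$, we have $z^mQ_0\subset Q\subset z^{-m}Q_0$ for some $m$. So $Q$ is finitely generated. The module $Q/zQ$ embeds in $Q_K/zQ_K$, so it is free over $R$. Hence $Q$ is free over $R[[z]]$, and comparison of ranks gives $(Q/zQ)\otimes K=Q_K/zQ_K$. In a basis of $Q$,
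$$\nabla=\theta+z^{-s}A(z),\qquad A\in\mathrm M_r(R[[z]]).$$

Let $v$ generate $\widehat L$, and write $\nabla v=bv$ with $b\in\widehat B$. Comparing lowest terms gives the following fact over any field $\kappa$.

> $(*)$ Let $C\in\mathrm M_r(\kappa[[z]])$, $\beta\in\kappa((z))$ and $0\neq w\in\kappa((z))^r$ satisfy $\theta w+z^{-s}Cw=\beta w$. Then $z^s\beta\in\kappa[[z]]$. If $s\ge1$, its constant term is an eigenvalue of $C(0)$.

**The case $s\ge1$.** The eigenvalues of $A(0)$ lie in $K$ and are integral, so they lie in $R$. By hypothesis, distinct eigenvalues differ by units. Hence $A(0)$ splits over $R$ into blocks $A_\lambda$ with $A_\lambda-\lambda$ nilpotent.

For $\lambda\ne\mu$, the operator $Y\mapsto A_\lambda Y-YA_\mu$ is invertible over $R$. Successive gauge transformations $1+z^jY_j$ therefore remove the off-diagonal blocks of $A(z)$, one order at a time. Their product converges in $\mathrm{GL}_r(R[[z]])$. So $N=\bigoplus_\lambda N_\lambda$ as differential modules over $B$.

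Suppose the component $v_\lambda$ of $v$ is nonzero. Divide it by the largest possible power of $t$ and reduce modulo $t$. By $(*)$, the constant term of $z^s\bar b$ is $\bar\lambda$. The $\bar\lambda$ are distinct, so $v$ lies in a single $N_\lambda\otimes\widehat B$.

Each exponential factor $a$ of $N_\lambda$ gives an eigenvector over $\overline K((z))$ with $\beta=\theta a+\text{constant}$. By $(*)$, the coefficient of $z^{-s}$ in $a$ is $-\lambda/s$. Thus $(N_\lambda,\nabla-\lambda z^{-s})$ has smaller $s$ and still satisfies the hypothesis. Induction applies.

**The case $s=0$.** Write $b=\sum_{j\in\mathbb Z}b_jz^j$, where $b_j\in R$ tends to $0$ as $j\to-\infty$. By $(*)$, we have $b_j\in tR$ for $j<0$. So $g=\sum_{j<0}b_jz^j/j$ lies in $t\widehat B$, and $e^{-g}$ is a unit of $\widehat B$. Replacing $v$ by $e^{-g}v$, we may assume $b\in R[[z]]$. Then
$$\theta v+Cv=0,\qquad C=A-b\in\mathrm M_r(R[[z]]).$$

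Choose $m$ such that $j+C(0)$ is invertible over $R$ for all integers $j<-m$. Modulo $t^n$, the vector $v$ is a Laurent series. Its lowest nonzero coefficient $v_j$ satisfies $(j+C(0))v_j=0$, so $j\ge-m$. This bound is independent of $n$. Hence $v\in z^{-m}R[[z]]^r\subset N$. ∎

### 4.2. Algebraization

**Proposition 4.3.** *Let $N$ be non-confluent. Let $L_n\subset N\otimes R_n$ be compatible horizontal line subbundles, and put $\ell=\varprojlim\xi^*L_n$. Then $\ell_K$ is the fibre of a subconnection of $N_K$.*

*Proof.* Let $d$ be the relative dimension of $X$. The case $d=0$ is trivial.

**Curves.** By Lemma 2.1 we may assume that $k$ is algebraically closed. Then $\overline X$ is a smooth projective curve, and $\overline X\setminus X$ is a disjoint union of sections. After removing another section disjoint from these and from $\xi$, we may assume $X=\operatorname{Spec}A$. This does not change the subconnections of $N_K$.

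The $L_n$ define a horizontal rank one direct summand $\widehat L\subset N\otimes\widehat A$. Apply (P) to the set of boundary points, so that $F_U=\operatorname{Frac}\widehat A$. At each boundary point $P$, Lemma 4.2 shows that $\widehat L\otimes F_\wp$ is defined over $F_P$. Hence the line $\widehat L\otimes F_U$ is defined over $F=K(X)$.

Its intersection $\mathcal L$ with $N$ is a rank one horizontal submodule contained in $\widehat L$. The subconnection $\mathcal L_K$ is a subbundle. Its fibre is contained in $\ell_K$, and so equals $\ell_K$.

**Higher dimension.** Embed $\overline X$ in projective space. Choose linear forms $h_1,\dots,h_d$ over $R$ that vanish along $\xi$ and have general reductions. By Bertini's theorem, they cut out a finite étale subscheme of $\overline X_k$ contained in $X_k$. By properness and the Jacobian criterion, they cut out a subscheme $\Sigma\subset X$ that is finite étale over $R$.

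Blowing up $\Sigma$ in $\overline X$ gives a morphism $\widetilde X\to\mathbb P^{d-1}_R$. The exceptional divisor over $\xi$ is a section $\sigma$ of this morphism. Let $R'$ be the local ring of $\mathbb P^{d-1}_R$ at the generic point of its special fibre. It is a discrete valuation ring with uniformizer $t$; call its fraction field $K'$. Put
$$\overline C=\widetilde X\times_{\mathbb P_R^{d-1}}\operatorname{Spec}R',$$
and let $q:C\to X$ be the part of $\overline C$ lying over $X$.

The scheme $\overline C$ is projective and flat over $R'$. The local rings of its special fibre are local rings of $\widetilde X_k$ at points of codimension at most one. They are regular, and the characteristic is zero, so $\overline C$ is a smooth curve over $R'$. Its fibres are irreducible and have the rational point $\sigma$, so they are geometrically connected.

The boundary points of $\overline C$ are boundary points $\eta$ of $\overline X$, with the same local rings and the same equation $z$. The exponential factors of $q^*N$ there are those of $N$. Hence $q^*N$ is non-confluent. Apply the curve case over the completion of $R'$, and then Lemma 2.1. We find that $\ell\otimes K'$ is the fibre at $\sigma$ of a subconnection $\mathcal L'$ of $q^*N$ on $C_{K'}$.

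Choose a linear form $h_0$ that does not vanish at $\xi_k$, and put $x_i=h_i/h_0$. Let $y\in N\otimes K[[x_1,\dots,x_d]]$ be the formal horizontal section whose initial value is a chosen generator of $\ell$. With $s_i=x_i/x_1$, the map $q$ induces an injection
$$K[[x_1,\dots,x_d]]\hookrightarrow K'[[x_1]],\qquad x_i\mapsto s_ix_1.$$
The image of $y$ is horizontal with initial value in $\ell\otimes K'$. It therefore spans the completion of $\mathcal L'$.

Since $K'(C)=K(X)$, the ratios of the coordinates of $y$ in a local basis of $N$ lie in $K(X)$. So $y$ spans a line defined over $K(X)$, and this line is horizontal because $y$ is. Its intersection with $N_K$ is the required subconnection. ∎

*Proof of Theorem C.* Take $N$ and $\ell$ as in Lemma 4.1. The exponential factors of $N$ lie in the groups $\Lambda_\eta$, so $N$ is non-confluent.

By (T), the modules $\ell\otimes R_n$ come from compatible 𝒟-submodules $L_n\subset N\otimes R_n$. An $R_n$-module is flat exactly when $\ker t=\operatorname{im}t^{n-1}$, and the exact faithful functor $\xi^*$ detects this condition. So $L_n$ and $(N\otimes R_n)/L_n$ are $R_n$-flat. They are locally free modulo $t$, hence locally free.

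Proposition 4.3 now verifies the hypothesis of Lemma 4.1, so $R[\mathcal G']$ is free. The second assertion follows from Theorem A(2). ∎

### 4.3. Sharpness

**Proposition 4.4.** *Let $\Lambda\subset xR[x]$ be an additive subgroup. The following are equivalent.*

1. *Every nonzero element of $\Lambda$ has a unit as leading coefficient.*
2. *$R[\mathcal G']$ is free for every $M$ on $\mathbb A^1_R$ whose exponential factors at infinity lie in $\Lambda$.*
3. *$\mathcal G'=\mathcal G$ for every such $M$ that is formally isomonodromic.*

*Proof.* Theorems C and A give (1)⇒(2)⇒(3). Suppose $0\ne a\in\Lambda$ has degree $m$ and non-unit leading coefficient. The module $\mathcal E^a$ is formally isomonodromic, because $e^{a-\bar a}\in k[x][[t]]$. If $\bar a=0$, it has $H=1$ and $\mathcal G_K=\mathbb G_m$. Then $\mathcal G'$ is not of finite type by Theorem A(2), and (3) fails.

Otherwise $1\le m'=\deg\bar a<m$. Put $\delta=\partial_x+a'$. By successive approximation, the cokernel of $\delta$ on $k[x][[t]]$ is generated over $R$ by $m'-1$ elements. The polynomials of degree at most $m-2$ form a free module of larger rank. So some nonzero $f\in R[x]$ of degree at most $m-2$ equals $\delta g$ with $g\in k[x][[t]]$. On the other hand, $f\notin\delta K[x]$ by degree.

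Define $M$ by $\nabla e_1=a'e_1$ and $\nabla e_2=fe_1$. Its exponential factors are $a$ and $0$. The formal section $e_2-ge_1$ is horizontal, so the completion of $M$ is that of $\mathcal E^a\oplus\mathcal O$. Thus $M$ is formally isomonodromic and $H=\mathbb G_m$.

But $M_K$ is a non-split extension, so $\mathcal G_K^\circ$ is not reductive. Hence $H_K$ is not open in $\mathcal G_K$, and $\mathcal G'$ is not of finite type. ∎

## 5. Proof of Theorem B

We patch differential modules in the manner of [HH]. Embed $G$ in $\mathrm{GL}_r$. Every linear algebraic $k$-group is a differential Galois group over $k(x)$ [Ha]. Hence there are connections $M_1$ and $M_2$, defined near the origins of the $x$-line and the $y$-line, whose Galois groups at the origin are $H\subset\mathrm{GL}_r$ and $G\subset\mathrm{GL}_r$ in suitable bases. Let $Y_1\in\mathrm{GL}_r(k[[x]])$ and $Y_2\in\mathrm{GL}_r(k[[y]])$ be their fundamental matrices with initial value $1$.

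**Construction.** Apply (P) to the closure of $\{xy=t\}$ in $\mathbb P^1_R\times_R\mathbb P^1_R$ and to its node $P$. Here $F=K(x)$. The relevant complete rings are:

- $k[[x,y]]$ at $P$;
- $k[x^{-1}][[t]]$ and $k[y^{-1}][[t]]$ on the two components $U_1,U_2$;
- $k((x))[[t]]$ and $k((y))[[t]]$ on the two branches.

We obtain
$$Z=g_1Y_1=g_2Y_2,\qquad Z\in\mathrm{GL}_r(F_P),\quad g_i\in\mathrm{GL}_r(F_{U_i}),$$
where the two equalities hold on the respective branches.

The derivations $\partial_x$ and $\partial_t$ extend compatibly to all these fields. For either derivation $\partial$, the matrix $(\partial Y_i)Y_i^{-1}$ has entries in $F$. So $(\partial Z)Z^{-1}$ has entries in $F_P$, $F_{U_1}$ and $F_{U_2}$, and hence in $F$. This defines an integrable system over $F$ in the directions $x$ and $t$.

Since $F$ is dense in $k(x)((t))$, we can choose $h\in\mathrm{GL}_r(F)$ with $g:=hg_1\equiv1\pmod t$. The entries of $g$ lie in the localization of $k[x^{-1}][[t]]$ at $(t)$. So they lie in $\mathcal O(U)[[t]]$ for some nonempty open $U\subset\mathbb A^1_k$ on which $M_1$ is defined.

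The system satisfied by $hZ=gY_1$ has coefficients in $F\cap k(x)[[t]]=R[x]_{(t)}$. It therefore defines an isomonodromic module $M$ on an affine open $X\subset\mathbb A^1_R$ with $\emptyset\neq X_k\subset U$. Its special fibre is $M_1|_{X_k}$. Take $\xi$ to be $x=c$, with $c\in X_k(k)$. The columns of $g(c)$ are $\partial_t$-horizontal, so $g(c)$ gives the identification $V_k\otimes R=V$. Let $H_M\subset G_M$ be the pair attached to $M$ by Theorem A.

**Upper bound.** Let $W\subset T(k^r)$ have stabilizer $G$. It is stable under both $H$ and $G$, so $Y_1W$ is defined over $k(x)$ and $Y_2W$ over $k(y)$. By (P), the horizontal subspace $hZW=gY_1W$ is defined over $F$. Its fibre at $\xi$ is $g(c)W_c$, where $W_c$ is the fibre of $Y_1W$ at $c$. Hence $G_M$ stabilizes $W_c$.

The fibre functors of $\langle M_1\rangle_\otimes$ at $0$ and $c$ are isomorphic, because $k$ is algebraically closed. Such an isomorphism identifies $(H_M,\mathrm{Stab}\,W_c)$ with $(H,G)$. Thus $H_M=H$ and $G_M\subset G$.

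**Lower bound.** The same construction on the $y$-line gives an isomonodromic module whose special fibre is a restriction of $M_2$. By Theorem A, its generic Galois group contains a copy of $G_K$. This module agrees with $M$ over $F$, so the two generic Galois groups become isomorphic over $\overline K$.

Thus $(G_M)_{\overline K}$ contains a copy of $G_{\overline K}$. Comparing dimensions and numbers of components gives $G_M=G$. ∎

## 6. Proof of Theorem D

Here, and only here, we use the following consequence of Mochizuki's proof of Kashiwara's conjecture [Mo]:

> *A semisimple algebraic flat bundle on a smooth complex variety, with arbitrary singularities at infinity, remains semisimple on every smooth subvariety.*

It is a special case of the semisimplicity of the graded nearby cycles of semisimple holonomic modules. Indeed, for a flat bundle and a smooth function, the nearby cycles are the restriction to the zero fibre. One iterates this, using that semisimplicity can be tested on a dense open subset. The use of such a statement to obtain observability follows [DE].

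Let $\Gamma\subset\mathrm{GL}(V_k)$ be the Galois group of $\mathbf M$ at $\xi_k$. For $\mathbf N\in\langle\mathbf M\rangle_\otimes$, put $N=\mathrm{Inf}\,\mathbf N$ and $W=\xi_k^*\mathbf N$. The identification $\xi^*N=W\otimes R$ is functorial and compatible with tensor products. So $H\subset G\subset\Gamma$, and $\mathcal G_K=G_K$ acts on $W\otimes K$ through $\Gamma$.

A faithful representation of $\Gamma/R_u(\Gamma)$ is semisimple. By the quoted theorem, applied to $X_k\subset\mathbf X$, it remains semisimple under $H$. Hence
$$R_u(H)\subset R_u(\Gamma)\cap G\subset R_u(G).$$

Put $H_1=HR_u(\Gamma)$. The variety $\Gamma/H_1$ is a quotient of a reductive group by a reductive subgroup, so it is affine. The variety $H_1/H$ is homogeneous under a unipotent group, so it is affine too. Subgroups with affine quotient are observable, observability is transitive, and observable subgroups are stabilizers of vectors [BHM]. So $H$ is the stabilizer of a vector in a representation of $\Gamma$. Therefore
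$$H=G\iff W^H=W^G\ \text{ for every }\mathbf N\in\langle\mathbf M\rangle_\otimes.$$

Multiplication by $t$ on the de Rham complex gives an exact sequence
$$0\to H^0_{\rm dR}(X/R,N)/t\to H^0_{\rm dR}(X_k,N_k)\to H^1_{\rm dR}(X/R,N)[t]\to0.$$
By (T), the first two terms have dimensions $\dim W^G$ and $\dim W^H$. So $W^H=W^G$ exactly when $H^1_{\rm dR}(X/R,N)$ is torsion-free. Theorem A(3) completes the proof. ∎

In particular, the pair $\mathbb G_a\subset\mathrm{SL}_2$ occurs for an isomonodromic module over $\mathbb C[[t]]$, but never for an inflated one.

## 7. Proof of Theorem E

By [HS, §6] or Theorem C, the module $R[\mathcal G']$ is free. By [HS, Corollary 3.3], we have $\mathcal G'=\mathcal N^\infty_{\mathfrak H}(\mathcal A)$, where $\mathcal A$ is flat of finite type and $\mathfrak H\subset\widehat{\mathcal A}$ is a flat closed formal subgroup.

The completion of $\mathcal G'$ is $\mathfrak H$ [DHS, Corollary 5.11]. Since $R[\mathcal G']$ is $t$-adically separated,
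$$R[\mathcal A]\to\mathcal O(\mathfrak H)\quad\text{is injective}.\tag{2}$$

By Cartier's theorem and flatness, $\mathcal A$ and $\mathfrak H$ are smooth. After a harmless finite extension of $k$, each component of $\mathfrak H$ has an $R$-point $g_i$. Put $\mathfrak g=\operatorname{Lie}\mathcal G_K$ and $\mathfrak h=(\operatorname{Lie}\mathfrak H)\otimes K\subset\mathfrak g$.

Let $L\subset\mathcal G_K$ be the smallest closed subgroup whose Lie algebra contains $\mathfrak h$. Suppose $f\in R[\mathcal A]$ vanishes on $L$. Then all its iterated derivatives along left-invariant vector fields from $\mathfrak h$ vanish at the identity. So $f|_{\mathfrak H}$ has zero Taylor expansion there, and $f$ vanishes on $\mathfrak H^\circ$.

Consequently, a function vanishing on $\bigcup_ig_iL$ vanishes on $\mathfrak H$. By (2), it is zero. Thus $\mathcal G_K=\bigcup_ig_iL$, and $\mathfrak g$ is the algebraic hull of $\mathfrak h$.

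By Chevalley's theorem [Bo, Corollary 7.9], a Lie subalgebra and its algebraic hull have the same derived algebra. So $\mathfrak h\supset[\mathfrak g,\mathfrak g]$. The abelianization of $\mathcal G_K^\circ$ is a vector group or is one-dimensional, so every subspace of its Lie algebra is algebraic. Hence $\mathfrak h$ is algebraic, and $\mathfrak h=\mathfrak g$.

It follows that $\mathfrak H_k$ is open in $\mathcal A_k$. By flatness, $\mathfrak H\otimes R_n$ is open in $\mathcal A\otimes R_n$ for every $n$. A morphism from a flat $R$-scheme to $\mathcal A$ therefore lands in $\mathfrak H$ modulo every $t^n$ as soon as it does so modulo $t$. Hence $\mathcal G'$ is the ordinary Néron blowup of $\mathcal A$ along $\mathfrak H_k$, which is of finite type. ∎
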